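\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}
\begin{center}
\Large{A Short Proof of Konno's Construction of\\ Lagrangian Mean Curvature Flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Konno constructed Lagrangian mean curvature flows in a Calabi-Yau manifold from a special Lagrangian submanifold $L$ and a Hamiltonian group action perpendicular to it.
We derive his theorem, in its full form, from two pointwise identities.
The first exhibits the tangent spaces of the flow as unitary images of those of $L$.
The second shows that the mean curvature vector is the normal part of any tangent vector of $L$ along which the moment map has a prescribed derivative.
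This description also gives the soliton equations for the Euclidean examples at once.
\end{abstract}

\section{Introduction}

Special Lagrangian submanifolds of a Calabi-Yau manifold are calibrated, and hence minimize volume \cite{HL}.
Thomas and Yau \cite{TY} proposed to find them as limits of Lagrangian mean curvature flows.
Such flows often become singular, and explicit solutions are one of the few ways to see how this happens.

Many explicit solutions come from symmetry.
Joyce \cite[Section 9]{J} cut a special Lagrangian submanifold of $\mathbb{C}^n$ by a level set of a moment map, and swept the slice by a perpendicular group action to obtain a new special Lagrangian submanifold.
The self-similar solutions of Lee and Wang \cite{LW}, and some of the translating solitons of Castro and Lerma \cite{CL}, have the same shape.
Yamamoto \cite{Y} obtained generalized Lagrangian mean curvature flows in toric manifolds by moving the level linearly in time.
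Konno \cite{K} then gave a construction in arbitrary Calabi-Yau manifolds.
Later, Ochiai \cite{O1,O2} extended the constructions of Joyce and Konno to non-abelian groups and to a weaker notion of perpendicularity.

The purpose of this paper is to simplify the proof of Konno's theorem.
In outline it reads as follows; the complete statement is Theorem \ref{main}.

\begin{theorem}[Konno]\label{rough}
Let an abelian Lie group $H$ act on a connected Calabi-Yau manifold $M$ by K\"ahler automorphisms, with a moment map $\mu_H$.
Let $L$ be a special Lagrangian submanifold along which the action is locally free and perpendicular to $L$, and put $V_c=\mu_H^{-1}(c)\cap L$.
Then there are $a_H\in\mathfrak{h}^*$ and an explicit vector field $\chi$ on $L$ whose integral curves $\gamma_p$, for $p\in V_{c_0}$, have the following properties as long as they all exist.
\\
$(1)$ The point $\gamma_p(t)$ lies in $V_{c_0-ta_H}$.
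\\
$(2)$ The maps $F_t\colon V_{c_0}\times H\to M$, $F_t(p,h)=\gamma_p(t)h$, form a Lagrangian mean curvature flow.
\end{theorem}

The proof in \cite{K} studies the map $\phi_c\colon V_c\times H\to M$, $\phi_c(p,h)=ph$, through five separate computations.
It checks that $\phi_c$ is an immersion, expands $\phi_c^*\omega$ term by term, evaluates $\phi_c^*\Omega$ on an adapted orthonormal frame, finds the gradient of the Lagrangian angle in the induced metric, and differentiates $\mu_H$ along $\chi$.
The first three are also carried out one by one in \cite{Y} and \cite{O1}.
We replace the five computations by two identities.
For $v\in T_pV_c$, $\xi\in\mathfrak{h}$ and $X\in T_pL$, they are
\begin{align*}
\phi_{c*}(v,\xi)&=R_{h*}U_p\,(v+I\xi^\#_p),\\
\omega(\phi_{c*}(v,\xi),R_{h*}X)&=-\langle d\mu_H(X),\xi\rangle .
\end{align*}
Here $U_p$ is a unitary map of constant determinant, and $v+I\xi^\#_p$ runs through $T_pL$.
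By the first identity, $\phi_c$ inherits from $L$ the immersion property, the Lagrangian property and the angle, all together.
By the second, the equation of mean curvature flow is equivalent to $d\mu_H(X)=-a_H$.
So the two assertions of Theorem \ref{rough} become the same equation, and no gradient has to be found.
The equivalence holds for every $X\in T_pL$, not only for $\chi_p$, and this freedom removes the computations from the Euclidean examples as well.

Several ingredients are taken from earlier work.
The idea of multiplying $\dim H$ directions of $T_pL$ by $\pm\sqrt{-1}$ is Joyce's \cite[Section 9]{J}, and it underlies the frame computations of \cite{K,O1}; the map $U_p$ is a basis-free form of it.
The preliminary parts $(1)$ and $(2)$ of Theorem \ref{main} are proved as in \cite{K}, where the map $(v,\xi)\mapsto v+I\xi^\#_p$ is used to fix orientations.
Describing normal velocities of Lagrangian submanifolds by $1$-forms is standard; see \cite{TY}, and compare the toric flows of \cite{Y}.
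Our contribution is the reduction of the rest of the theorem to the two identities above.

The paper is arranged as follows.
Section 2 contains the precise statement and its proof.
In Section 3 we deduce the equations for self-shrinkers, self-expanders and translating solitons.

\section{Construction of the flows}

Let $(M,I,\omega)$ be a K\"ahler manifold of complex dimension $n$, with the metric $g(u,v)=\omega(u,Iv)$.
We regard $T_pM$ as a Hermitian vector space on which $\sqrt{-1}$ acts by $I$.
If $P\subset T_pM$ is a Lagrangian subspace, then $P^\perp=IP$, so that $T_pM$ is the complexification of the Euclidean space $P$.

\begin{definition}
{\rm We call $(M,I,\omega,\Omega)$ a} Calabi-Yau $n$-fold {\rm if $\Omega$ is a holomorphic $(n,0)$-form with
\begin{align}\label{CY}
\frac{\omega^n}{n!}=(-1)^{\frac{n(n-1)}{2}}\Big(\frac{\sqrt{-1}}{2}\Big)^n\Omega\wedge\overline{\Omega}.
\end{align}
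The} Lagrangian angle {\rm $\theta\colon N\to\mathbb{R}/2\pi\mathbb{Z}$ of an oriented Lagrangian immersion $f\colon N\to M$ is defined by $f^*\Omega=e^{\sqrt{-1}\theta}\mathrm{vol}_{f^*g}$.
When $\theta$ is a constant $\theta_0$, we say that $f$ is} special Lagrangian with the phase $\theta_0$.
\end{definition}

Like the earlier proofs, ours uses the classical formula $\mathcal{H}=If_*\mathrm{grad}\,\theta$ for the mean curvature vector \cite{HL,TY}.
We state it in the form we need, and recall the usual proof for completeness.
The normal component of a vector $X$ is written $X^\perp$.

\begin{lemma}\label{angle}
Let $f\colon N\to M$ be an oriented Lagrangian immersion into a Calabi-Yau $n$-fold, and let $X\in T_{f(x)}M$.
Then $X^\perp=\mathcal{H}_x$ if and only if $\omega(f_*Z,X)=d\theta(Z)$ for all $Z\in T_xN$.
\end{lemma}
{\it Proof.}
The form $\Omega$ is a holomorphic section of the canonical bundle of constant length, so it is parallel.
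Identify $N$ locally with its image.
An oriented orthonormal frame $e_1,\dots,e_n$ of $N$ is a unitary frame of $TM$ along $N$.
Differentiating $\Omega(e_1,\dots,e_n)=e^{\sqrt{-1}\theta}$ along a tangent vector field $Z$, we get
$$
d\theta(Z)=\sum_j g(\nabla_Ze_j,Ie_j)=\sum_j g(\nabla_{e_j}Z,Ie_j)=\sum_j g(IZ,\nabla_{e_j}e_j)=\omega(Z,\mathcal{H}),
$$
because $[Z,e_j]$ is tangent while $Ie_j$ and $IZ$ are normal.
So the condition says that $X-\mathcal{H}_x$ is $\omega$-orthogonal to the Lagrangian subspace $T_xN$, that is, tangent to $N$. \hfill $\Box$

\medskip
Groups act from the right, and $R_h$ denotes the action of $h\in H$.
The vector field generated by $\xi\in\mathfrak{h}$ is $\xi^\#$.
A {\it moment map} is an equivariant map $\mu_H\colon M\to\mathfrak{h}^*$ such that
\begin{align}\label{moment}
\langle d\mu_H(X),\xi\rangle=-\omega(\xi^\#,X)=-g(I\xi^\#,X)\qquad(X\in TM,\ \xi\in\mathfrak{h}).
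\end{align}

The following is Theorem 2.3 of \cite{K}, with the equivalence (\ref{criterion}) added.

\begin{theorem}\label{main}
Let $L$ be a special Lagrangian submanifold with the phase $\theta_0$ in a connected Calabi-Yau $n$-fold $(M,I,\omega,\Omega)$.
Let $H$ be an abelian Lie group of dimension $m$ whose action on $M$ preserves $I$ and $\omega$ and has a moment map $\mu_H$.
Assume that $\xi^\#_p$ is non-zero and perpendicular to $T_pL$ whenever $p\in L$ and $\xi\in\mathfrak{h}\setminus\{0\}$.
\\
$(1)$ There is $a_H\in\mathfrak{h}^*$ with $(R_{\mathrm{Exp}_H\xi})^*\Omega=e^{\sqrt{-1}\langle a_H,\xi\rangle}\Omega$ for all $\xi\in\mathfrak{h}$.
\\
$(2)$ Every non-empty level set $V_c=\mu_H^{-1}(c)\cap L$ is an orientable submanifold of dimension $n-m$, and $T_pV_c\perp I\xi^\#_p$ for $p\in V_c$, $\xi\in\mathfrak{h}$.
\\
$(3)$ The map $\phi_c\colon V_c\times H\to M$, $\phi_c(p,h)=ph$, is a Lagrangian immersion.
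For a canonical orientation of $V_c\times H$, its Lagrangian angle satisfies
$$
\theta_c(p,\mathrm{Exp}_H\xi)=\langle a_H,\xi\rangle+\theta_0-\frac{\pi m}{2}.
$$
$(4)$ Let $\mathcal{H}^c$ be the mean curvature vector of $\phi_c$.
For $(p,h)\in V_c\times H$ and $X\in T_pL$,
\begin{align}\label{criterion}
(R_{h*}X)^\perp=\mathcal{H}^c_{(p,h)}\quad\Longleftrightarrow\quad d\mu_H(X)=-a_H.
\end{align}
Define $\tilde\xi\colon L\to\mathfrak{h}$ by $g(\tilde\xi(p)^\#_p,\eta^\#_p)=\langle a_H,\eta\rangle$ for all $\eta\in\mathfrak{h}$.
Then $\chi_p=I\tilde\xi(p)^\#_p$ is a vector field on $L$, and $\mathcal{H}^c_{(p,h)}=R_{h*}\chi_p$.
\\
$(5)$ Let $c_0\in\mathfrak{h}^*$ and $c_t=c_0-ta_H$.
Assume that the integral curve $\gamma_p$ of $\chi$ starting at $p$ is defined on $[0,T)$ for every $p\in V_{c_0}$.
Then $\gamma_p(t)\in V_{c_t}$, and the maps $F_t\colon V_{c_0}\times H\to M$, $F_t(p,h)=\gamma_p(t)h$, form a Lagrangian mean curvature flow on $[0,T)$, with $\frac{\partial F_t}{\partial t}(p,h)=\mathcal{H}^{c_t}_{(\gamma_p(t),h)}$.
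\end{theorem}
{\it Proof.}
$(1)$ Write $R_h^*\Omega=\rho(h)\Omega$.
The function $\rho(h)$ on $M$ is holomorphic, and has modulus one by (\ref{CY}), so it is constant.
Hence $\rho\colon H\to U(1)$ is a smooth homomorphism, and we take $\sqrt{-1}\,a_H$ to be its differential.

\smallskip\noindent
$(2)$ For $p\in L$, the assumption says that $E_p=\{I\xi^\#_p\mid\xi\in\mathfrak{h}\}$ is an $m$-dimensional subspace of $T_pL$.
By (\ref{moment}), its orthogonal complement in $T_pL$ is the kernel of $d\mu_H|_{T_pL}$.
So $\mu_H|_L$ is a submersion, and for $p\in V_c$ we have the orthogonal decomposition
\begin{align}\label{split}
T_pL=T_pV_c\oplus E_p .
\end{align}
Identify $T_{(p,h)}(V_c\times H)$ with $T_pV_c\oplus\mathfrak{h}$, letting $\xi$ stand for the velocity of $s\mapsto(\mathrm{Exp}_Hs\xi)h$ at $s=0$.
The isomorphisms
$$
\psi_p\colon T_pV_c\oplus\mathfrak{h}\to T_pL,\qquad\psi_p(v,\xi)=v+I\xi^\#_p,
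$$
transfer the orientation of $L$ to $V_c\times H$.
This is the canonical orientation.
In particular $V_c$ is orientable.

\smallskip\noindent
$(3)$ Complexifying (\ref{split}) splits $T_pM$ into two orthogonal complex subspaces.
Let $U_p$ act by $1$ on the first and by $-\sqrt{-1}$ on the second.
Then $U_p$ is unitary with determinant $(-\sqrt{-1})^m$, and
\begin{align}\label{first}
\phi_{c*}(v,\xi)=R_{h*}(v+\xi^\#_p)=R_{h*}U_p\,\psi_p(v,\xi).
\end{align}
The isomorphism $R_{h*}U_p$ preserves $g$ and $\omega$, and multiplies $\Omega$ by $(-\sqrt{-1})^m\rho(h)$.
The map $\psi_p$ is an orientation-preserving isomorphism onto $T_pL$, on which $\omega=0$ and $\Omega=e^{\sqrt{-1}\theta_0}\mathrm{vol}$.
Therefore $\phi_c$ is a Lagrangian immersion with
$$
e^{\sqrt{-1}\theta_c(p,h)}=(-\sqrt{-1})^m\rho(h)\,e^{\sqrt{-1}\theta_0}.
$$

\noindent
$(4)$ The last formula gives $d\theta_c(v,\xi)=\langle a_H,\xi\rangle$ at every point $(p,h)$.
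On the other hand, $\omega(v,X)=0$ for $X\in T_pL$, so (\ref{moment}) gives
\begin{align}\label{second}
\omega(\phi_{c*}(v,\xi),R_{h*}X)=\omega(v+\xi^\#_p,X)=-\langle d\mu_H(X),\xi\rangle .
\end{align}
Thus (\ref{criterion}) follows from Lemma \ref{angle}.

The map $\tilde\xi$ is well defined and smooth because $g(\xi^\#_p,\eta^\#_p)$ is an inner product on $\mathfrak{h}$.
By (\ref{moment}), its definition says exactly that $\chi_p$ is the vector in $E_p$ with $d\mu_H(\chi_p)=-a_H$.
The vector $R_{h*}\chi_p=I\phi_{c*}(0,\tilde\xi(p))$ is already normal, so it equals $\mathcal{H}^c_{(p,h)}$ by (\ref{criterion}).

\smallskip\noindent
$(5)$ From $d\mu_H(\chi)=-a_H$ we get $\mu_H(\gamma_p(t))=\mu_H(p)-ta_H$.
So the time-$t$ map of $\chi$, which is a diffeomorphism between open subsets of $L$, restricts to an embedding $f_t\colon V_{c_0}\to V_{c_t}$ of manifolds of equal dimension.
Hence $F_t=\phi_{c_t}\circ(f_t\times\mathrm{id}_H)$ is a Lagrangian immersion, and its mean curvature vector at $(p,h)$ is
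$\mathcal{H}^{c_t}_{(\gamma_p(t),h)}=R_{h*}\chi_{\gamma_p(t)}=\frac{\partial F_t}{\partial t}(p,h)$. \hfill $\Box$

\section{Examples in the Euclidean spaces}

The two propositions below are proved in \cite[Section 3]{K} by computing both $\chi$ and a normal projection in coordinates.
With (\ref{criterion}) neither is needed, since any solution of $d\mu_H(X)=-a_H$ tangent to $L$ will do.
Throughout, the Euclidean spaces carry their standard Calabi-Yau structures, $H=\mathbb{R}$, and $\mathfrak{h}^*$ is identified with $\mathbb{R}$.

\subsection{Self-similar solutions}

Let $H$ act on $\mathbb{C}^d$ by $z\cdot s=(z_1e^{\sqrt{-1}\lambda_1s},\dots,z_de^{\sqrt{-1}\lambda_ds})$, where the $\lambda_i$ are non-zero real numbers.
If they are integers, $H$ may be replaced by $\mathbb{R}/2\pi\mathbb{Z}$.
At a point of $L=\mathbb{R}^d\setminus\{0\}$ the generator is non-zero and purely imaginary.
So Theorem \ref{main} applies, with
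$$
\mu_H(z)=\frac12\sum_{i=1}^d\lambda_i|z_i|^2,\qquad a_H=\sum_{i=1}^d\lambda_i .
$$

\begin{proposition}{\rm\cite{LW,K}}
If $c\ne0$ and $V_c\ne\emptyset$, then $\mathcal{H}^c=-\frac{a_H}{2c}\,\phi_c^\perp$.
Thus $\phi_c$ is a self-shrinker when $a_H/c>0$ and a self-expander when $a_H/c<0$.
\end{proposition}
{\it Proof.}
Euler's identity gives $(d\mu_H)_x(x)=2c$ for $x\in V_c$.
Take $X=-\frac{a_H}{2c}x$ in (\ref{criterion}), and note that $R_{h*}x=\phi_c(x,h)$ because the action is linear. \hfill $\Box$

\subsection{Translating solutions}

Let $H$ act on $\mathbb{C}^{d+1}$ by $z\cdot s=(z_1e^{\sqrt{-1}\lambda_1s},\dots,z_de^{\sqrt{-1}\lambda_ds},z_{d+1}+\sqrt{-1}s)$, where the $\lambda_i$ are arbitrary real numbers.
Theorem \ref{main} applies to $L=\mathbb{R}^{d+1}$ for the same reason, with
$$
\mu_H(z)=\frac12\sum_{i=1}^d\lambda_i|z_i|^2+\mathrm{Re}\,z_{d+1},\qquad a_H=\sum_{i=1}^d\lambda_i .
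$$

\begin{proposition}{\rm\cite{K}}
Put $u=(0,\dots,0,-a_H)$.
Then $\mathcal{H}^c=u^\perp$ for every $c$, so $\phi_c$ is a translating soliton.
\end{proposition}
{\it Proof.}
We have $d\mu_H(u)=-a_H$ and $R_{h*}u=u$.
Take $X=u$ in (\ref{criterion}). \hfill $\Box$

\end{document}
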